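\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\zz{{\mathbb{Z}}}
\def\qq{{\mathbb{Q}}}
\def\ff{{\mathbb{F}}}
\def\kh{{\widetilde{Kh}}}
\def\hfk{{\widehat{HFK}}}
\def\hf{{\widehat{HF}}}
\def\rk{{\operatorname{rk}\,}}
\def\dist{{\operatorname{dist}}}
\def\del{{\partial}}
\def\ct{{\widetilde{c}}}

\begin{document}

\title{Floer thin links with arbitrarily large Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite family of two-component links whose knot Floer homology has rank $260$ and lies in a single $\delta$-grading, while the ranks of their Khovanov homology and of the Heegaard Floer homology of their double branched covers tend to infinity. In particular, a link that is thin for knot Floer homology need not be thin for Khovanov homology. We also obtain the same growth for a family of knots whose determinant and knot Floer rank are both equal to nine.
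\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset S^3$ be a link with $l$ components. We are concerned with three of its invariants, all taken over $\ff=\zz/2\zz$: the reduced Khovanov homology $\kh(L)$, the knot Floer homology $\hfk(L)$, and the Heegaard Floer homology $\hf(\Sigma(L))$ of the double branched cover. The first two carry a $\delta$-grading, and a group is called \emph{thin} if it is supported in a single $\delta$-grading. If $\kh(L)$ is thin then its rank is $\det(L)$, and if $\hfk(L)$ is thin then its rank is $2^{l-1}\det(L)$.

Ozsv\'ath and Szab\'o \cite{OS} proved that
\begin{equation}\label{os}
\rk\kh(L)\geq\rk\hf(\Sigma(L))\geq\det(L),
\end{equation}
with equality throughout when $L$ is quasi-alternating. Manolescu \cite{M} found an unoriented skein exact triangle for $\hfk$, and used it to show that $\rk\hfk(L)=2^{l-1}\det(L)$ for the same links. Both $\kh$ and $\hfk$ are in fact thin for these links \cite{MO}. This accounted in part for Rasmussen's observation \cite{Ra} that the two theories tend to have the same rank. The spectral sequence from $\kh$ to $\hfk$ that Rasmussen suggested was later constructed by Dowlin \cite{D} over $\qq$, and by Nahm \cite{Na} over $\ff$.

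Thus Khovanov homology controls both Floer theories. The question left open is whether knot Floer homology controls anything in return. Greene \cite{G} proposed that its rank bounds that of $\hf(\Sigma(L))$; see also \cite{BL}. Kotelskiy, Watson and Zibrowius \cite[Section 1]{KWZ} asked whether thinness is independent of the theory used to define it, and noted that computations suggest it is. Our main result is that knot Floer homology gives no such control, even when it is thin.

\begin{theorem}\label{main}
There are two-component links $L_m$ and a constant $C$ such that, for all sufficiently large $m$:
\begin{enumerate}
\item[(a)] $\hfk(L_m)$ is thin and has rank $260$, and $\det(L_m)=130$;
\item[(b)] $\rk\kh(L_m)\geq\rk\hf(\Sigma(L_m))\geq m^2-Cm$.
\end{enumerate}
\end{theorem}

The links are assembled from a family of knots that is of interest in itself.

\begin{theorem}\label{knots}
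There are knots $J_m$, $m\geq 1$, such that
$$\rk\hfk(J_m)=\det(J_m)=9,\qquad \rk\kh(J_m)\geq\rk\hf(\Sigma(J_m))\geq m-9.$$
\end{theorem}

The following is immediate from the two theorems.

\begin{corollary}\label{cor}
A link with thin knot Floer homology need not have thin Khovanov homology, and its double branched cover need not be an L-space. Neither $\rk\kh$ nor $\rk\hf(\Sigma(\cdot))$ is bounded above by any function of $\rk\hfk$. This remains so among links with thin $\hfk$, and among knots with $\rk\hfk=\det$.
\end{corollary}

The knots $J_m$ are obtained by twisting $8_{20}$ along an unknot $c$. After zero surgery on $c$, the knot becomes $S^1\times\{pt\}\subset S^1\times S^2$, so an exact triangle shows that twisting does not change the rank of $\hfk$. No such simplification occurs in the double cover, and there the rank grows. To obtain thin examples, we remove a trivial tangle from $J_m$ and glue the rest to its mirror image. The gluing map is chosen so that the terms which would spoil thinness vanish.

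Several ingredients come from earlier work. The pairs consisting of a knot and such a circle $c$ are the dualizable patterns of \cite{Br}, \cite{MP}, \cite{BM}, and Piccirillo \cite{P} showed how to obtain one from an unknotting crossing. Hedden and Watson \cite{HW} and Wang \cite{W} found twist families with constant $\hfk$, by twisting a band; in their families the rank of $\kh$ is constant as well. The growth of $\hfk$ in general twist families was studied by Azarpendar \cite{Az}. Our lower bound for $\hf$ is a multivariable form of an argument of Hedden and Mark \cite{HM}. Finally, it was observed in \cite{KWZ} that some twisted Whitehead doubles have $\rk\hfk=\det$ without being thin. The gluing theorem for thinness in that paper leaves out pairs of ``exceptional'' tangles, and that gap is the one we exploit.

We end with two limitations. Our gluing always produces a link with two components, and we do not prove Theorem~\ref{main} for knots. Also, the groups $\hfk(L_m)$ agree as relatively $\delta$-graded vector spaces, but we make no claim about their Alexander gradings.

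\section{Band sums of the Hopf link}\label{sec:band}

Let $c\subset S^3$ be an unknot with tubular neighborhood $N$, and let $\mu,\lambda\subset\del N$ be a meridian and a Seifert longitude, meeting once. The closure $W$ of $S^3-N$ is a solid torus in which $\lambda$ bounds a disk. Set $H_0=\lambda$, and let $H_1$ be the core of $W$. Then $H_0\cup H_1$ is a Hopf link.

Given a band $b\subset W$ joining $H_0$ to $H_1$, let $K$ be the resulting band sum, pushed slightly into the interior of $W$. An orientation of $K$ orients $H_0$ and $H_1$, and $K$ has linking number $\pm1$ with $c$. For $n\in\zz$, let $K_n\subset S^3$ be the image of $K$ when $W$ is filled along the slope $\mu+n\lambda$. In other words, $K_n$ is the result of $|n|$ full twists along $c$.

Twisting preserves the Hopf link $H_0\cup H_1$. Hence each $K_n$ is a band sum of a Hopf link, and two oriented band moves turn it into the unknot.

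\begin{lemma}\label{const}
For any band $b$, the rank of $\hfk(K_n)$ is independent of $n$.
\end{lemma}

\begin{proof}
Consider the exterior of $K\cup c$, with two meridional sutures along $K$. Any two of the slopes $\mu+n\lambda$, $\mu+(n+1)\lambda$ and $\lambda$ meet once. The sutured Floer homologies of the three fillings therefore form an exact triangle \cite[Section 4]{GW}. The first two groups are $\hfk(K_n)$ and $\hfk(K_{n+1})$.

Filling $W$ along $\lambda$ gives $S^1\times S^2$. There $H_0$ bounds a meridian disk of the new solid torus, whose interior misses $b\cup H_1$. Sliding across this disk and then along $b$, we isotope $K$ to $H_1=S^1\times\{pt\}$. So the third sutured manifold is a solid torus whose sutures bound disks. It is irreducible and not taut, so its sutured Floer homology is zero \cite{J}.
\end{proof}

\begin{lemma}\label{genusone}
Every knot of unknotting number one is of the form $K$ above, for a band $b$ such that one of $K_1$ and $K_{-1}$ has Seifert genus at most one.
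\end{lemma}

\begin{proof}
Such a knot is the band sum of an unknot $H_0$ with a small meridian $H_1$ of $H_0$, along a band $b$ that misses the interior of the small disk $D$ bounded by $H_1$. Let $c$ be a nearby zero-framed push-off of $H_0$ which avoids $b$. Choose $N$ so that $H_0\subset\del N$ and $b\subset W$. Then $H_1$ is a core of $W$. Moreover, $A=D\cap W$ is an annulus from $H_1$ to $\mu$, and $b$ meets it only along the attaching arc on $H_1$.

Let $n=\pm1$. Each of $\mu$ and $\lambda$ meets $\mu+n\lambda$ once, so each is joined to the core of the filling solid torus by a radial annulus. Let $A'$ be the annulus for $\mu$. Use the annulus for $\lambda$ to move $H_0$ onto the core, lengthening $b$ by a radial strip. Since $b$ misses $\mu$, this strip meets $A'$ only on the core. Thus $A\cup A'\cup b$ is an embedded surface of Euler characteristic $-1$ with boundary $K_n$.

The annulus $A\cup A'$ is a positive Hopf band for one value of $n$ and a negative Hopf band for the other. The linking number of the oriented curves $H_0$ and $H_1$ does not depend on $n$. Hence, for one of the two values, the orientation of $K_n$ extends over the surface.
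\end{proof}

\section{A lower bound for surgeries}\label{sec:surg}

We use the following detection theorem; see \cite{Ni} and \cite[Theorem 1.1]{AL}.

\medskip
\noindent $(*)$ \emph{Let $Z$ be a closed oriented three-manifold. Then $\hf(Z)$, with twisted coefficients in the fraction field of $\ff[H_2(Z)]$, vanishes if and only if $Z$ contains a non-separating sphere.}
\medskip

We also need the link surgeries spectral sequence with twisted coefficients. Let $Y$ be a closed oriented three-manifold containing a framed link with $k$ components, with meridians $\mu_1,\dots,\mu_k$, and fix signs $\epsilon_1,\dots,\epsilon_k$. Let $Y_\epsilon$ be the result of $\epsilon_i$-surgery on the $i$th component, for every $i$. For $I\subset\{1,\dots,k\}$, let $Y_I$ be the result of $0$-surgery on the components in $I$.

Set $\Lambda=\ff(z_1,\dots,z_k)$. For any filling $Z$ of the link exterior, the homomorphism
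\begin{equation}\label{coeff}
H_2(Z)\to\Lambda^\times,\qquad S\mapsto\prod_i z_i^{\,S\cdot\mu_i},
\end{equation}
defines a twisted group $\hf(Z;\Lambda)$.

\begin{proposition}\label{ss}
There is a spectral sequence with first page $\bigoplus_I\hf(Y_I;\Lambda)$ which converges to $\hf(Y_\epsilon;\Lambda)$. Its differentials strictly increase the level $\sum_{i\in I}\epsilon_i$.
\end{proposition}

\begin{proof}
With untwisted coefficients this is \cite[Theorem 4.1]{OS}, applied to the triad of slopes $(\infty,0,1)$ when $\epsilon_i=1$, and to $(0,\infty,-1)$ when $\epsilon_i=-1$. The proof there uses a Heegaard multi-diagram in which the alpha curves are common to all the fillings.

The link exterior is obtained from the alpha handlebody by attaching two-handles, so we can isotope the $\mu_i$ into that handlebody. Let $D_j$ be the disk bounded by $\alpha_j$. Give the torus $\mathbb{T}_\alpha$ the rank one local system with holonomy $\prod_i z_i^{D_j\cdot\mu_i}$ around $\alpha_j$, and weight each polygon by parallel transport along its alpha side. The resulting Floer complexes compute the groups defined by \eqref{coeff}.

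The weights are multiplicative under concatenation, so the associativity relations still hold. The other inputs to the proof are counts of polygons with no alpha side, which are unchanged, and the fact that a small translation of the non-alpha curves induces an isomorphism, which remains true. The proof therefore applies as written. Compare \cite[Section 6]{Ro}.
\end{proof}

\begin{lemma}\label{growth}
Let $Y$ be a rational homology sphere, let $r\in\{1,2\}$, and let $c_1,\dots,c_r\subset Y$ be knots bounding disjoint Seifert surfaces. Fix a sign for each knot, and let $Y(m)$ be the result of the corresponding $\pm1/m$ surgeries, for $m\geq1$. Suppose that $0$-surgery on $c_1\cup\dots\cup c_r$ contains no non-separating sphere.
\begin{enumerate}
\item[(a)] If $r=1$, then $\rk\hf(Y(m))\geq m-\rk\hf(Y)$.
\item[(b)] If $r=2$, then $\rk\hf(Y(m))\geq m^2-Cm$, with $C$ independent of $m$.
\end{enumerate}
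\end{lemma}

\begin{proof}
Replace each $c_j$ by $m$ parallel copies, taken along its Seifert framing. Then $Y(m)$ is the result of $\pm1$ surgeries on these copies, so Proposition~\ref{ss} applies. Both $Y$ and $Y(m)$ are rational homology spheres, so twisting does not change their ranks. For each $I$ the meridians span $H_1(Y_I;\qq)$, and hence \eqref{coeff} is injective. Thus $(*)$ decides whether $\hf(Y_I;\Lambda)$ vanishes.

Suppose $I$ contains at least two copies of the same knot. The annulus between two consecutive such copies caps off to a non-separating sphere in $Y_I$. The corresponding term is therefore zero.

There are $m^r$ sets $I$ that contain exactly one copy of each knot. Their terms are nonzero by hypothesis, and they all have the same level, so no differential connects two of them. Consequently, the rank of the last page is at least $m^r$ minus the total rank of all the other terms. For $r=1$, that total is $\rk\hf(Y)$. For $r=2$, it is $\rk\hf(Y)+m(\rho_1+\rho_2)$, where $\rho_j$ is the twisted rank of $0$-surgery on $c_j$ alone.
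\end{proof}

We will apply this as follows. Suppose that the unknot $c$ has odd linking number with a link or tangle. Its preimage $\ct$ in the double branched cover is then connected, and the preimage of a disk bounded by $c$ is a Seifert surface for $\ct$. The meridian and Seifert longitude $\widetilde\mu,\widetilde\lambda$ of $\ct$ project to $\mu$ and $2\lambda$, so the slope $\mu+2m\lambda$ lifts to $\widetilde\mu+m\widetilde\lambda$. Hence \emph{$2m$ full twists along $c$ change the double branched cover by $\pm1/m$ surgery on $\ct$.}

\section{An example}\label{sec:example}

From now on $K$ is the knot $8_{20}$. It has unknotting number one, and
$$\Delta_K(t)=t^2-2t+3-2t^{-1}+t^{-2}.$$
It is quasi-alternating (an observation of Baldwin, recorded in \cite{M}), so
$$\rk\hfk(K)=\rk\hf(\Sigma(K))=\det(K)=9.$$
Present $K$ as in Lemma~\ref{genusone}. By Lemma~\ref{const}, $\rk\hfk(K_n)=9$ for all $n$.

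Let $\Delta(t,y)$ be the Alexander polynomial of $K\cup c$, where $y$ corresponds to $c$. Since the linking number is $\pm1$, the Torres formula gives
\begin{equation}\label{torres}
\Delta_{K_n}(t)\doteq\Delta(t,t^n)
\end{equation}
for a suitable orientation of $c$. In particular, $\det(K_n)=9$ for all even $n$.

\begin{lemma}\label{alex}
The polynomial $\Delta(-1,y)$ is not a monomial, and $g(K_n)\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
If only one power of $y$ occurred in $\Delta(t,y)$, all the $K_n$ would have the same Alexander polynomial. This is impossible, because one of $K_{\pm1}$ has genus at most one. So at least two powers of $y$ occur. By \eqref{torres}, the breadth of $\Delta_{K_n}$ then tends to infinity, and so does the genus.

For a polynomial $f$, write $\|f\|$ for the sum of the absolute values of its coefficients. For large $n$, the substitution \eqref{torres} sends distinct monomials to distinct powers of $t$. Therefore
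$$\|\Delta\|=\|\Delta_{K_n}\|\leq\rk\hfk(K_n)=9=|\Delta(-1,1)|.$$
It follows that all the terms of $\Delta$ have the same sign at $(-1,1)$. Every power of $y$ that occurs in $\Delta(t,y)$ thus survives in $\Delta(-1,y)$.
\end{proof}

\begin{lemma}\label{nosphere}
The result $Z$ of $0$-surgery on $\ct\subset\Sigma(K)$ contains no non-separating sphere.
\end{lemma}

\begin{proof}
We have $b_1(Z)=1$. If $Z$ contained such a sphere, it would be the connected sum of $S^1\times S^2$ with a rational homology sphere. Its infinite cyclic cover would then have $H_1(\,\cdot\,;\qq)=0$. The same would hold for the infinite cyclic cover of $\Sigma(K)-\ct$, because the lifts of $\widetilde\lambda$ are already null-homologous there.

Let $X$ be the exterior of $K\cup c$. The cover just mentioned is obtained from the $(\zz/2\zz\times\zz)$-cover of $X$ by filling in the preimage of $K$. The covering involution acts trivially on the homology of the filling and of its boundary. Hence the $(-1)$-eigenspace of the involution on rational $H_1$ is $H_1(X;\qq[y^{\pm1}])$, where $t$ acts as $-1$. This group would vanish.

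With these coefficients $H_0(X)=0$. Since $X$ has the homotopy type of a two-complex of Euler characteristic zero, its chain complex would be acyclic over $\qq[y^{\pm1}]$. Its Reidemeister torsion, which is $\Delta(-1,y)$, would then be a unit. This contradicts Lemma~\ref{alex}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{knots}.} Set $J_m=K_{2m}$. We have seen that $\rk\hfk(J_m)=\det(J_m)=9$. The manifold $\Sigma(J_m)$ is $\pm1/m$ surgery on $\ct\subset\Sigma(K)$. The inequalities follow from Lemma~\ref{growth}(a), Lemma~\ref{nosphere} and \eqref{os}. \hfill$\square$

\medskip

For Theorem~\ref{main} we need some information about gradings. We write $A$ for the Alexander grading.

\begin{lemma}\label{eight}
For all large even $n$, the group $\hfk(K_n)$ has an eight-dimensional subspace which lies in a single $\delta$-grading, and in Alexander gradings with $|A|\geq2$.
\end{lemma}

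\begin{proof}
Two band moves give a genus one cobordism from $K_n$ to the unknot, with no maxima or minima. Thus $|\tau(K_n)|\leq1$ by \cite{OStau}. Let $\operatorname{Ord}$ denote the maximal order of torsion in $HFK^-$. By \cite[Theorem 1.2]{JMZ}, a connected cobordism of genus $h$ from $J$ to $J'$ with $M$ local maxima gives
$$\operatorname{Ord}(J)\leq\max\{M,\operatorname{Ord}(J')\}+2h.$$
Hence $\operatorname{Ord}(K_n)\leq2$.

A torsion summand of order $\ell$ corresponds to two generators of $\hfk$ whose $\delta$-gradings differ by $\ell-1$. Since $\rk\hfk(K_n)=\det(K_n)$, all the $\delta$-gradings have the same parity. So every torsion summand has order one.

Take a reduced model for the knot Floer complex over $\ff[u,v]$, and write its differential as $u\Phi+v\Psi$ plus terms of higher order. The maps $\Phi$ and $\Psi$ are commuting differentials on $\hfk(K_n)$. They preserve $\delta$, and we label them so that $\Phi$ raises $A$ by one and $\Psi$ lowers it by one. Because all torsion has order one, each of them has one-dimensional homology, in Alexander grading $\pm\tau(K_n)$.

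By Lemma~\ref{alex} we may assume that $g=g(K_n)\geq4$. Choose a nonzero homogeneous element $a$ in the top Alexander grading $A=g$. It is not in the image of $\Psi$, so $\Psi a\neq0$. Also $\Phi a=0$, so $a=\Phi a'$ for some homogeneous $a'$. Then
$$\Phi\Psi a'=\Psi a\neq0,\qquad \Phi\Psi a=0.$$
It follows that $a$, $a'$, $\Psi a$ and $\Psi a'$ are linearly independent. They have the same $\delta$-grading, and $A\geq g-2\geq2$ on each of them. The symmetry of $\hfk$ that negates $A$ and preserves $\delta$ supplies four more elements.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We recall Zibrowius's invariant of Conway tangles \cite{Z1}, \cite{Z2}. The properties we need are collected in \cite[Sections 3 and 4]{KWZ}. All our tangles consist of two arcs in a ball.

Identify the boundary sphere and its four marked points with $T^2/\{\pm1\}$, so that $SL_2(\zz)$ acts on it. The slope $p/q$ corresponds to the vector $(p,q)$, and $\dist(p/q,p'/q')=|pq'-p'q|$. We write $T(s)$ for the closure of a tangle $T$ by the rational tangle of slope $s$. The invariant $\gamma(T)$ is a finite collection of relatively $\delta$-graded immersed curves with local systems in the four-punctured sphere. It has the following properties.

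\begin{enumerate}
\item[(T1)] It is natural under orientation preserving mapping classes of the punctured sphere. The invariant of the rational tangle of slope $s$ is the embedded curve $r(s)$ of that slope, with the trivial one-dimensional local system.

\item[(T2)] Let $L$ be obtained by gluing the mirror of $T_1$ to $T_2$. As a relatively $\delta$-graded group, the Lagrangian Floer homology $HF(\gamma(T_1),\gamma(T_2))$ is $\hfk(L)$ if $L$ has two components, and is $\hfk(L)\otimes V$ if $L$ is a knot. Here $V$ is two-dimensional and lies in one $\delta$-grading.

\item[(T3)] Each component $\alpha$ of $\gamma(T)$ has a slope and a weight $w(\alpha)\geq1$, and is either \emph{rational} or \emph{special}. A rational component is a curve $r(s)$ with a local system, whose dimension is the weight. It separates the punctures into the pairs joined by the arcs of $T$. Special components have even weight, and occur in pairs of the same slope.

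\item[(T4)] If $\alpha$ and $\beta$ have different slopes $s$ and $s'$, then $HF(\alpha,\beta)$ has dimension $2w(\alpha)w(\beta)\dist(s,s')$ and lies in a single grading $\delta(\alpha,\beta)$. For components $\alpha,\alpha'$ of the same slope, the difference
$$\delta(\beta,\alpha)-\delta(\beta,\alpha')=\delta(\alpha',\beta)-\delta(\alpha,\beta)$$
is the same for every $\beta$ of a different slope. If it is zero, we say that $\alpha$ and $\alpha'$ \emph{have the same grading}.

\item[(T5)] If $\alpha$ has slope $s$, then $HF(r(s),\alpha)$ is either zero or not thin. It is nonzero when $\alpha=r(s)$.
\end{enumerate}

Remove from $(S^3,K)$ a small ball that meets $b$ in a short sub-band. What remains is a tangle $T$ in a ball $B$, with $c\subset B$. Let $T_n$ be the result of twisting $T$ along $c$, as in Section~\ref{sec:band}. Choose coordinates so that the closure of slope $\infty$ cuts the band, and the closure of slope $j\in\zz$ adds $j$ half twists to it. Then
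$$T_n(0)=K_n,\qquad T_n(\infty)=\text{the Hopf link}.$$

\begin{lemma}\label{curve}
There is $p\in\{1,-1\}$ such that, for all large even $n$,
$$\gamma(T_n)=r(p/2)\sqcup\gamma_n',$$
where $\gamma_n'$ has total weight $8$, its components all have slope $\infty$ and the same grading, and $HF(r(\infty),\gamma_n')=0$.
\end{lemma}

\begin{proof}
Let $\gamma_n'$ consist of the components of slope $\infty$. The knot Floer homology of the Hopf link is thin and has rank four. By (T2) and (T5), $HF(r(\infty),\gamma_n')=0$. By (T4), the other components $\alpha$, of slopes $s_\alpha$, then satisfy
$$\sum_\alpha w(\alpha)\dist(s_\alpha,\infty)=2.$$
A pair of special components would contribute at least four to this sum. Since $T_n(\infty)$ has two components, (T3) shows that $\dist(s_\alpha,\infty)$ is even for each rational $\alpha$. So there is exactly one term, a rational curve of weight one and slope $p/2$ with $p$ odd. Over $\ff$ its local system is trivial.

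Each component of $\gamma_n'$ has weight at least two. Indeed, a component of weight one would be $r(\infty)$, contrary to (T5). Now pair $\gamma(T_n)$ with $r(0)$. This gives $\hfk(K_n)\otimes V$, which has dimension $18$. By Lemma~\ref{eight}, at least $16$ of these dimensions lie in one $\delta$-grading. Each component of $\gamma_n'$ contributes at least four dimensions in a single grading, which must therefore be that one. Hence these components have the same grading. Their total weight is $9-|p|$.

It remains to determine $p$. By (T2) and (T4),
\begin{equation}\label{twisted}
\rk\hfk(T_n(\pm2))=|p\mp4|+9-|p|.
\end{equation}
If $|p|\geq3$, one of these two ranks is at most $7$. On the other hand, there is no cancellation in the Euler characteristic of $\hfk(K_n)$, because its rank equals $\det(K_n)$. By Lemma~\ref{eight}, the coefficients of $\Delta_{K_n}$ in degrees $|A|\geq2$ thus have absolute values summing to at least $8$. By the skein relation, a full twist in the band changes the Alexander polynomial by $\pm(t-2+t^{-1})$, which does not affect those coefficients. So both ranks in \eqref{twisted} are at least $8$, and $p=\pm1$.

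Finally, Lemma~\ref{const} applies to the band with an extra full twist. The rank of $\hfk(T_n(2))$ is therefore independent of $n$, and by \eqref{twisted} so is $p$.
\end{proof}

The matrix
$$\begin{pmatrix}p&-1\\2&-p\end{pmatrix}\in SL_2(\zz)$$
has square $-I$. It induces an orientation preserving involution $\phi$ of $\del B$, which exchanges the slopes $\infty$ and $p/2$. For $m\geq0$, define $L_m$ by gluing $(B,T_{2m})$ to its mirror image along $\phi$.

Since $\dist(\infty,p/2)$ is even, the two tangles join the marked points in the same pairs. Thus $L_m$ has two components. Since $\phi$ is an involution, exchanging the two balls defines an orientation reversing diffeomorphism of $S^3$ that preserves $L_m$.

\begin{lemma}\label{thin}
For all large $m$, the group $\hfk(L_m)$ is thin and has rank $260$.
\end{lemma}

\begin{proof}
Write $\gamma'=\gamma'_{2m}$. By (T1), (T2) and Lemma~\ref{curve},
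$$\hfk(L_m)\cong HF\bigl(r(p/2)\sqcup\gamma',\ r(\infty)\sqcup\phi(\gamma')\bigr).$$
Two of the four summands vanish. The first is $HF(\gamma',r(\infty))$, which is dual to $HF(r(\infty),\gamma')$. The second is $HF(r(p/2),\phi(\gamma'))$, which $\phi$ identifies with $HF(r(\infty),\gamma')$. This leaves
$$\hfk(L_m)\cong HF(r(p/2),r(\infty))\oplus HF(\gamma',\phi(\gamma')).$$
By (T4), these summands have dimensions $4$ and $2\cdot8\cdot8\cdot2=256$. The first lies in a single $\delta$-grading. So does the second, because the components of $\gamma'$ have the same grading, and hence so do those of $\phi(\gamma')$.

The relative $\delta$-grading on $\hfk$ does not depend on the orientation of the link, and taking the mirror image reverses it. As $L_m$ is equivalent to its mirror image, the ranks of $\hfk(L_m)$ in the various $\delta$-gradings form a palindromic sequence. Since $4\neq256$, the two summands must lie in the same grading.
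\end{proof}

It follows that $\det(L_m)=130$ for large $m$, and part (a) of Theorem~\ref{main} is proved.

For part (b), let $M$ be the result of $0$-surgery on $\ct$ in the double cover of $B$ branched along $T$. It has torus boundary. We label its Dehn fillings $M(s)$ by the corresponding closures $T(s)$.

\begin{lemma}\label{incomp}
The manifold $M$ contains no non-separating sphere, and $\del M$ is incompressible.
\end{lemma}

\begin{proof}
The filling $M(0)$ is the manifold $Z$ of Lemma~\ref{nosphere}. This gives the first claim.

In the Hopf link $T(\infty)$, the curve $c$ bounds a disk that meets $H_1$ once and misses $H_0$. The preimage of this disk is a disk bounded by $\ct$. Hence $M(\infty)=\mathbb{RP}^3\#(S^1\times S^2)$.

Suppose that $\del M$ is compressible. Then $M=M'\#(S^1\times D^2)$ for a closed manifold $M'$. The capped-off Seifert surface of $\ct$ is nonzero in $H_2(M;\qq)$, so $b_1(M')>0$. Since $M'$ is a connected summand of $M(\infty)$, it has $S^1\times S^2$ as a summand. Then $M$ contains a non-separating sphere, a contradiction.
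\end{proof}

Let $Y=\Sigma(L_0)$. It contains two copies $c_1,c_2$ of $\ct$, one on each side of the torus that covers $\del B$. They bound Seifert surfaces on their own sides. The manifold $\Sigma(L_m)$ is obtained from $Y$ by $\pm1/m$ surgeries on $c_1$ and $c_2$. These surgeries do not change $H_1$, so $|H_1(Y)|=130$ and $Y$ is a rational homology sphere.

The result of $0$-surgery on $c_1\cup c_2$ is the union of $M$ and its mirror image along their boundary tori. Suppose it contained a non-separating sphere. The common torus is incompressible on both sides by Lemma~\ref{incomp}. Surgering the sphere along innermost disks in the torus, and keeping a homologically nontrivial component at each step, we would obtain a non-separating sphere in one copy of $M$. This is excluded by Lemma~\ref{incomp}.

Lemma~\ref{growth}(b) therefore gives $\rk\hf(\Sigma(L_m))\geq m^2-Cm$. Together with \eqref{os}, this completes the proof of Theorem~\ref{main}. \hfill$\square$

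\end{document}
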